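# A Thomson principle for first-passage percolation, and the age of gossip in every network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the age of information at every node of every Poisson gossip network, with arbitrary topology and rates, up to universal constants. Equivalently, we determine the mean of exponential first-passage percolation on every finite graph. The answer is the value of a minimization problem over flows whose first-order version is effective resistance. It is also, up to constants, the best lower bound obtainable from a union bound. On $n$ vertices, constraints involving $O(\log n)$ edges at a time suffice, and this order is necessary. We then evaluate the answer on every Cayley graph with a conjugation-invariant generating set, and in particular on every abelian Cayley graph. There the age is given by an explicit Green function formula, with constants independent of the degree.

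## 1. Introduction

In a gossip network a source always holds current information. Each arc $e$ carries an independent Poisson clock of rate $w_e$. When the clock rings, the head of $e$ copies the information at its tail if that information is fresher. Let $\mathrm{Age}(v)$ be the limiting mean age of the information at $v$. With *Yates rates* [Y] on a graph with $n$ nodes, an additional source updates each node at rate $1/n$, and each node $u$ updates each neighbour at rate $1/\deg u$.

The first open problem in the survey [KMSU] asks for a description "in its entirety" of the relation between connectivity and freshness. Maranzatto and Michelen [MM, Theorem 2] proved that the age at time $t$ has the law of $\min(T,t)$. Here $T$ is the first-passage time from the source to $v$, with independent exponential delays of rates $w_e$. Hence
$$\mathrm{Age}(v)=\mathbb E T,$$
and the problem is to determine $\mathbb ET$ on an arbitrary weighted graph.

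### 1.1 Previous results

Yates's recursion [Y] is exact, but it ranges over exponentially many vertex sets. The best general structural estimates I know are the following.

* **Volume growth** [MM]. Let $m_*=\min\{m: m|B_m(v)|\ge n\}$, where $B_m(v)$ is the graph ball. With Yates rates and maximum degree $\Delta$, we have $c_\Delta m_*\le \mathrm{Age}(v)\le C\Delta m_*$.
* **Resistance** [LPP]. On an undirected network, $\mathbb ET\ge R_{\rm eff}$, the effective resistance for conductances $w_e$.
* **Spread measures** [FKNP, Theorem 1.7]. Suppose all rates are 1, and a random path with at most $\ell$ edges contains each edge set $S$ with probability at most $p^{|S|}$. Then $\mathbb ET\le C\ell p$. The same holds for any set family in place of paths.

Each of these can be wrong by a polynomial factor. For the first, take the complete graph. For the second, take many long disjoint paths. For the third, take one edge in series with $\ell$ bundles of $\ell$ parallel edges: then $\mathbb ET=2$, but $p\ge1$.

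More is known for particular families, including grids, generalized rings and hypercubes [SU, MM, FP], Cartesian powers of a fixed graph [M], and spread-out cycles [DK]. The theory of expectation thresholds [PP1, PP2, P, L, O] characterizes thresholds up to a logarithm, and suprema of selector processes up to constants. The recent bound $p_c\le C/\Delta$ for transitive graphs of superlinear growth [HST] concerns connectivity rather than distance. To my knowledge, no characterization of $\mathbb ET$ up to constants was known for all networks, and no formula was known for all abelian Cayley graphs.

### 1.2 All networks

Throughout, $c,C$ denote positive universal constants, and $\asymp$ means equality up to such constants.

Let $E$ be a finite set with rates $w_e>0$. Let $\mathcal F$ be a nonempty family of nonempty subsets of $E$. For independent exponential variables $\tau_e$ of rates $w_e$, put
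$$T=\min_{\gamma\in\mathcal F}\sum_{e\in\gamma}\tau_e .$$
In the *network case*, $\mathcal F$ consists of the simple paths between two given distinct vertices of a directed or undirected multigraph with $n$ vertices.

A **schedule** $x$ is a set $\gamma\in\mathcal F$ together with a time $x_e>0$ for each $e\in\gamma$. Its *duration* is $|x|=\sum_{e\in\gamma}x_e$.

A **pattern** $(S,a)$ is a nonempty set $S\subseteq E$ together with a deadline $a_e>0$ for each $e\in S$. Its *order* is $|S|$ and its *weight* is $\prod_{e\in S}w_ea_e$. The schedule $x$ *meets* the pattern if $S\subseteq\gamma$ and $x_e\le a_e$ for all $e\in S$.

A random schedule is **$k$-spread** if it meets each pattern of order at most $k$ with probability at most the weight of that pattern. It can be viewed as a unit flow that overloads no group of at most $k$ links. Define the **resistance of order $k$** by
$$R_k=\inf\{\mathbb E|X| : X\text{ is a $k$-spread random schedule}\}.$$
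On an undirected network, $R_1=R_{\rm eff}/2$ (Section 3).

For the dual quantity, consider finite families of patterns of order at most $k$ such that every schedule of duration at most $t$ meets one of them. Let $\mathfrak c_k(t)$ be the infimum of the total weights of these families, and put
$$Q_k=\sup\{t>0:\mathfrak c_k(t)\le 1/2\}.$$
We allow $k=\infty$ in all these definitions.

**Theorem 1.**

(a) *For every network on $n$ vertices and every integer $k\ge1$,*
$$\tfrac12Q_k\le R_k\le \mathbb ET\le 10^5\,n^{3/k}\,Q_k .$$
*In particular, for every node of every gossip network that can be reached from the source,*
$$\mathrm{Age}(v)\asymp R_k\asymp Q_k\qquad\text{whenever }k\ge\log n .$$

(b) *For every set family $\mathcal F$, we have $\frac12Q_\infty\le R_\infty\le\mathbb ET\le10^5Q_\infty$. Moreover, for all $t>0$,*
$$\tfrac14\min\{1,\mathfrak c_\infty(10^{-5}t)\}\le \mathbb P(T\le t)\le \mathfrak c_\infty(t).$$

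Thus a flow always proves the correct upper bound on the age. A union bound over events involving $O(\log n)$ links always proves the correct lower bound. Section 3 shows that the order $\log n$ cannot be reduced.

Part (b) is a Kahn–Kalai theorem without a logarithmic loss for every minimum-cost problem with independent exponential costs. It turns the one-sided bound of [FKNP] into a characterization.

As an illustration, take Yates rates and choose $u$ uniformly in $B_{m_*}(v)$. Allot time $m_*$ to the source arc into $u$, and time $\Delta$ to each arc of a shortest path from $u$ to $v$. This schedule is $\infty$-spread, so we recover the bound $O(\Delta m_*)$ of [MM].

Theorem 1 is a variational characterization, and I do not claim an efficient algorithm for $R_k$. The next theorem gives a closed formula on a large class of graphs.

### 1.3 An explicit formula

Let $G$ be a group of order $n$ with identity $o$. Let $\Sigma\not\ni o$ be a symmetric generating set of size $d\ge2$ that is invariant under conjugation. The last condition is automatic if $G$ is abelian. Give each arc $x\to xs$, $s\in\Sigma$, the rate $1/d$, and write $T(x,y)$ for passage times in this Cayley graph.

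Let $P$ be the kernel of simple random walk, let $H_y$ be the hitting time of $y$, and let $g=(I-P/2)^{-1}$. The *Green metric* of the killed walk (compare [BB]) is
$$\rho(x,y)=-\log\mathbb E_x 2^{-H_y}=\log\frac{g(y,y)}{g(x,y)} .$$
Put
$$V(r)=|\{y:\rho(o,y)\le r\}|,\qquad r_*=\min\{r\in\mathbb N: rV(r)\ge n\}.$$

**Theorem 2.** *On every such Cayley graph,*
$$\tfrac12\rho(x,y)\le\mathbb ET(x,y)\le C\big(\rho(x,y)+\min\{d,\log n\}\big).\tag{1}$$
*With Yates rates,*
$$\mathrm{Age}(v)\asymp r_*+\log n .$$

So on these graphs the formula of [MM] becomes correct for all degrees once the graph metric is replaced by $\rho$ and $\log n$ is added. Evaluating it takes one linear solve.

**Corollary 3.** *With Yates rates, the following hold.*

1. *On every graph in Theorem 2, $c(m_*+\log n)\le\mathrm{Age}\le Cm_*\log d$.*
2. *On the torus $\mathbb Z_q^k$, we have $\mathrm{Age}\asymp k\,n^{1/(k+1)}$, uniformly in $q\ge3$ and $k\ge1$.*
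3. *On the Cartesian product of a clique $K_q$ and a cycle $C_\ell$, with $q,\ell\ge3$, we have $\mathrm{Age}\asymp\log q+\sqrt{\ell\log q}$.*

The first item replaces the factor $d$ in [MM] by $\log d$, which is sharp on the complete graph. In the third item $m_*\asymp\sqrt\ell$, so $m_*+\log n$ is not the right formula.

## 2. Proof of Theorem 1

The main step is the following.

**Proposition 4.** *Let $K=2^{11}n^{3/k}$ in the network case, and let $K=2^{11}$ for a general family with $k=\infty$. If $\mathfrak c_k(t)>1/2$, then $\mathbb P(T\le24Kt)\ge1/2$.*

We use the minimum-fragment method of Park and Pham [PP1, PP2], which grew out of [T, ALWZ, FKNP]. A moving truncation level appears in the treatment of selector processes in [BMM]. Here the fragment and the level come from a single minimization. Optimality in the level controls all time scales at once. Optimality in the path then localizes the fragment to $k$ edges.

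**Proof.** Rescale so that $t=1$. Let $\lambda_0$ be the largest integer power of 2 that is at most $1/|E|$. Let $D$ be the set of powers of 2 in $[\lambda_0,8]$.

A *point* is a pair $(e,a)\in E\times D$, and $a$ is its *label*. We identify a set of points on distinct edges with a pattern. If those edges form a member of $\mathcal F$, we call the set a *labelled path*.

*Step 1: a random set of points.* Let $W$ contain each point $(e,a)$ independently with probability $Kw_ea/(1+Kw_ea)$. Let $\xi_e$ be the least label of $e$ in $W$, or $\infty$ if there is none. Then
$$\mathbb P(\xi_e>r)=\prod_{a\in D,\ a\le r}(1+Kw_ea)^{-1}\ge e^{-2Kw_er}.$$
We can therefore couple so that $\tau_e\le2K\xi_e$ for all $e$. It suffices to show that, with probability at least $1/2$, the set $W$ contains a labelled path whose labels sum to less than 12.

*Step 2: prices.* For $\lambda\in D$, give a point with label $a$ the price
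$$\pi_\lambda(a)=a+(2a-\lambda)_+ .$$
The price of a set of points is the sum of their prices. Call a point *$\lambda$-heavy* if $a\ge\lambda$. Since $a$ and $\lambda$ are powers of 2,
$$a\le\pi_\lambda(a)\le3a,\qquad \pi_{2\lambda}(a)=\pi_\lambda(a)-\lambda\mathbf 1_{a\ge\lambda}.\tag{2}$$
Every $\lambda$-heavy point has price at least $2\lambda$.

Number the points, and order sets $y$ of points lexicographically by the key $(\pi_\lambda(y),\sum_{i\in y}2^i)$. Let $\chi_\lambda(Z)$ be the least labelled path contained in $Z$, when one exists. In the network case, define $\chi_\lambda^{uv}(Z)$ in the same way using paths from $u$ to $v$. These choices have the following property.

> $(*)$ If $y'$ is the subpath of $\chi_\lambda(Z)$ from $u$ to $v$, and $y'\subseteq Z'\subseteq Z$, then $y'=\chi^{uv}_\lambda(Z')$.

Indeed, keys are additive and positive. Substituting a smaller subpath and erasing loops would therefore give a smaller labelled path in $Z$.

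*Step 3: a family of patterns of small weight.* For $F\subseteq Z$, call the pair $(F,Z)$ *decodable* if one of the following holds.

1. We have $1\le m:=|F|\le k$. For some $\lambda\in D\cap[\frac1{24m^2},\frac6m]$, the path $\chi_\lambda(Z)$ has at most $3m$ $\lambda$-heavy points, and these include $F$.
2. We have $|F|=k$. For some $\lambda\in D\cap[\frac1{24n^2},4]$ and some vertices $u,v$, the path $\chi^{uv}_\lambda(Z)$ has at most $6k$ $\lambda$-heavy points, and these include $F$.

The second alternative is omitted when $k=\infty$.

The first interval contains at most $1+\log_2(144m)\le9m$ powers of 2. The second contains at most $1+\log_2(96n^2)\le5n$. So for a given $Z$ there are at most $9m8^m$ sets $F$ of size $m$ of the first kind, and at most $5n^364^k$ sets of the second kind.

Let $\mathcal C(W)$ consist of all $F$ disjoint from $W$ for which $(F,W\cup F)$ is decodable. For a pattern $F\subseteq Z$, the definition of $W$ gives
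$$\mathrm{weight}(F)\,\mathbb P(W=Z\setminus F)=K^{-|F|}\,\mathbb P(W=Z).$$
Summing over decodable pairs,
$$\mathbb E\sum_{F\in\mathcal C(W)}\mathrm{weight}(F)\le\sum_{m\ge1}9m\Big(\frac8K\Big)^m+5n^3\Big(\frac{64}K\Big)^k\le0.04+\frac5{32}<\frac14,$$
where the second term is absent if $k=\infty$.

By Markov's inequality, $\mathcal C(W)$ has total weight at most $1/2$ with probability at least $1/2$. Fix such a $W$. Since $\mathfrak c_k(1)>1/2$, some schedule $x$ with $|x|\le1$ meets no pattern of $\mathcal C(W)$. Let $\gamma$ be its underlying set.

*Step 4: the minimization.* Round each $x_e$ up to $\hat x_e\in D$. Then $\sum_{e\in\gamma}\hat x_e\le2+|E|\lambda_0\le3$. For $\lambda\in D$, put
$$x^\lambda=\{(e,\max\{\hat x_e,\lambda\}):e\in\gamma\},\qquad J(\lambda)=\pi_\lambda\big(\chi_\lambda(W\cup x^\lambda)\big)-\sqrt\lambda .$$
Choose $\lambda\in D$ minimizing $J$, and set
$$y=\chi_\lambda(W\cup x^\lambda),\qquad F=y\setminus W,\qquad m=|F|.$$
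By (2), $J(\lambda)\le J(\lambda_0)\le9$. Hence $\pi_\lambda(y)\le9+\sqrt8<12$. If $m=0$, then $y$ is the labelled path required in Step 1. We assume $m\ge1$ and derive a contradiction.

Since $F\subseteq x^\lambda$, all points of $F$ are $\lambda$-heavy, and $x$ meets every nonempty subset of $F$. In particular $2\lambda m\le9+\sqrt\lambda$. This excludes $\lambda=8$. Therefore $\lambda\le4$, $2\lambda\in D$, and $\lambda\le6/m$.

Let $H\ge m$ be the number of $\lambda$-heavy points of $y$. Replace each point of $F$ of the form $(e,\lambda)$ by $(e,2\lambda)$. This turns $y$ into a labelled path in $W\cup x^{2\lambda}$. Passing from $\pi_\lambda$ to $\pi_{2\lambda}$ lowers the price of $y$ by $\lambda H$. Each replacement raises it by $\pi_{2\lambda}(2\lambda)-\pi_{2\lambda}(\lambda)=3\lambda$. Thus
$$0\le J(2\lambda)-J(\lambda)\le\lambda(3m-H)-(\sqrt2-1)\sqrt\lambda .$$
It follows that
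$$H\le3m,\qquad\lambda\ge\Big(\frac{\sqrt2-1}{2m}\Big)^2\ge\frac1{24m^2}.$$

Suppose first that $m\le k$. Since $y\subseteq W\cup F\subseteq W\cup x^\lambda$, we have $y=\chi_\lambda(W\cup F)$. So $F\in\mathcal C(W)$ by the first alternative.

Suppose instead that $m>k$, which occurs only in the network case. Choose $\lfloor m/k\rfloor\ge m/(2k)$ edge-disjoint subpaths of $y$, each containing exactly $k$ points of $F$. One of them has at most $6k$ heavy points. Call it $y'$, let it run from $u$ to $v$, and put $F'=y'\cap F$. By $(*)$, $y'=\chi_\lambda^{uv}(W\cup F')$. Since $m\le n$, the second alternative gives $F'\in\mathcal C(W)$.

In both cases $x$ meets a pattern of $\mathcal C(W)$, a contradiction. ∎

**Proof of Theorem 1.** Take a set that minimizes $\sum_{e\in\gamma}\tau_e$, with the times $x_e=\tau_e$. This random schedule meets $(S,a)$ with probability at most
$$\prod_{e\in S}\mathbb P(\tau_e\le a_e)\le\prod_{e\in S}w_ea_e.$$
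It is therefore $\infty$-spread, and $R_k\le\mathbb ET$.

For any $k$-spread $X$, a union bound gives $\mathbb P(|X|\le t)\le\mathfrak c_k(t)$. Hence $R_k\ge Q_k/2$ and $\mathbb P(T\le t)\le\mathfrak c_k(t)$.

Now take $t>Q_k$ and put $t'=24Kt$. Proposition 4 gives $\mathbb P(T>t')\le1/2$. The coordinatewise minimum of $j$ independent copies of $\tau$ has the law of $\tau/j$. Therefore
$$\mathbb P(T>jt')\le\mathbb P(T>t')^j\le2^{-j},$$
so $\mathbb ET\le2t'=48Kt$. Let $t\downarrow Q_k$, and note that $48\cdot2^{11}<10^5$.

It remains to prove the lower tail bound. Put $\alpha=\min\{1,\mathfrak c_\infty(t)\}>0$ and $N=\lceil1/\alpha\rceil\le2/\alpha$. Take the union of $N$ copies of $\mathcal F$ on disjoint ground sets. A pattern can be met by schedules from at most one copy. So for this union, the covering weight at time $t$ is at least $N\alpha\ge1$. Proposition 4 and a union bound give
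$$1/2\le N\,\mathbb P(T\le10^5t).$$
Thus $\mathbb P(T\le10^5t)\ge\alpha/4$. ∎

## 3. The role of the order $k$

**Order one is effective resistance.** Let a $1$-spread schedule use the edge $e$ with probability $f_e$. The expected time that it allots to $e$ is at least
$$\int_0^\infty(f_e-w_ea)_+\,da=\frac{f_e^2}{2w_e}.$$
Equality is attained by choosing that time uniformly in $(0,f_e/w_e)$, independently of the path. Hence $2R_1$ is the minimum of $\sum_e f_e^2/w_e$ over random paths.

On an undirected network, every random path induces a unit flow with absolute values at most $f_e$. Conversely, the unit current flow is acyclic and decomposes into paths. Thomson's principle gives $2R_1=R_{\rm eff}$.

**Logarithmic order is necessary.** Join two vertices by $N\ge3$ internally disjoint paths, each with $\ell=\lceil\log N\rceil$ edges of rate 1. Then
$$\mathbb P(T\le\ell/e^3)\le N(\ell/e^3)^\ell/\ell!\le Ne^{-2\ell}\le1/N,$$
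so $\mathbb ET\ge c\ell$. A uniformly chosen path, with all times equal to $N^{-1/k}$, is $k$-spread. Thus
$$\mathbb ET/R_k\ge cN^{1/k}\ge c'(n/\log n)^{1/k}.$$
This is unbounded when $k=o(\log n)$. It also shows that the factor $n^{3/k}$ in Theorem 1 is optimal apart from the constant in the exponent.

## 4. Proof of Theorem 2

The difficult part is the upper bound in (1). A target may require particular generators, and waiting for one prescribed arc takes time of order $d$. We surround each such step with random steps, so that it can be taken from many different places. We condition the random steps to form a closed loop. Conjugation invariance lets us insert this loop without changing the endpoint. Conditioned random walks were also used for Cartesian powers in [M].

The resulting schedule has constant times, so at that point [FKNP, Theorem 1.7] could replace Theorem 1. The work in this section is to construct the path and prove that it is spread.

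### 4.1 Three lemmas

The first lemma is a version of the standard regularization of a tree by pigeonholing.

**Lemma 5.** *Let $\ell\ge1$, and let $\mathcal W\subseteq\Sigma^\ell$ have density $\alpha>0$. There are a nonempty $\mathcal T\subseteq\mathcal W$ and integers $c_1,\dots,c_\ell\ge0$ with*
$$2^{c_i}\le2d,\qquad\sum_ic_i\le2\log_2(1/\alpha)+4\ell,$$
*such that the following holds. Each prefix of length $i-1$ of a word of $\mathcal T$ has at least $d2^{-c_i}$ one-letter extensions that are again prefixes of words of $\mathcal T$.*

**Proof.** Call $\mathbf c\in\mathbb Z_{\ge0}^\ell$ *realizable* if some nonempty $\mathcal T\subseteq\mathcal W$ has the stated extension property. Write $|\mathbf c|=\sum_i c_i$. We claim that
$$\alpha\le\sum_{\mathbf c\text{ realizable}}2^{-|\mathbf c|}.$$
We use induction on $\ell$, allowing $\ell=0$ and $\alpha=0$, where the claim is trivial.

Let $\mathcal W_s$ be the set of continuations of the first letter $s$. Let $\beta(\mathbf c')$ be the fraction of $s\in\Sigma$ for which $\mathbf c'$ is realizable in $\mathcal W_s$. By induction, $\alpha\le\sum_{\mathbf c'}\beta(\mathbf c')2^{-|\mathbf c'|}$. The vector $(c_1,\mathbf c')$ is realizable whenever $2^{-c_1}\le\beta(\mathbf c')$, and these values $2^{-c_1}$ sum to at least $\beta(\mathbf c')$. This proves the claim.

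For $r=2\log_2(1/\alpha)+4\ell$, we have
$$\sum_{|\mathbf c|>r}2^{-|\mathbf c|}\le2^{-r/2}(1-2^{-1/2})^{-\ell}<\alpha.$$
So some realizable vector has $|\mathbf c|\le r$. Capping each $c_i$ at $\lceil\log_2d\rceil$ preserves realizability, since every proper prefix has at least one extension. ∎

Let $M=(I+P)/2$. Let $\nu$ be the empirical distribution of its eigenvalues, which lie in $[0,1]$. Put
$$u(\ell)=M^\ell(o,o)=\int\beta^\ell\,d\nu(\beta).$$

**Lemma 6.** *There are an integer $L$ with $\log d\le L\le C\min\{d,\log n\}$ and a pair $(\eta,\theta)\in\{(0.75,0.8),(0.9,0.95)\}$ such that*
$$u(L)\ge\theta^L,\qquad\varepsilon:=\nu((\eta,1])\le\frac{C\log d}{dL}.$$

**Proof.** Let $L_0=\lceil20\log d\rceil$. If $u(L_0)\ge0.8^{L_0}$, take $L=L_0$ and the first pair. Since $\int(2\beta-1)^2d\nu=P^2(o,o)=1/d$, we have $\varepsilon\le4/d$, as required.

Otherwise take the second pair. Then $\varepsilon\le(8/9)^{L_0}\le d^{-2}$. Let $L=\lceil C_0\min\{d,\log n\}\rceil$, with $C_0$ a large constant. It remains to check that $u(L)\ge0.95^L$.

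Order $\Sigma$. Among words with a given length and product, the lexicographically first is nondecreasing, because $ss'=s'(s'^{-1}ss')$ and $\Sigma$ is conjugation-invariant. Hence the graph ball of radius $L$ has at most $\binom{L+d}d$ elements.

The matrix $M^L$ is positive semidefinite with constant diagonal, so $u(L)$ is its largest entry. For $C_0$ large, it follows that
$$u(L)\ge\max\Big\{\frac1n,\ \big(e(1+L/d)\big)^{-d}\Big\}\ge0.95^L.\qquad∎$$

Fix these $L,\eta,\theta,\varepsilon$, and put $u_+(\ell)=\int_{\beta>\eta}\beta^\ell\,d\nu$.

**Lemma 7.** *For $x\in G$, $U\subseteq G$ and $\ell\ge0$,*
$$M^\ell(x,U)\le C\big(1+\sqrt{|U|/d}\big)(\ell+1)\eta^\ell+|U|\,u_+(\ell).$$

**Proof.** Let $f(\beta)=\beta^\ell\mathbf 1_{\beta\le\eta}$. The matrix $M^\ell-f(M)$ is positive semidefinite with constant diagonal $u_+(\ell)$. Its entries are therefore at most $u_+(\ell)$.

On $[0,1]$ we have $|f(\beta)-f(1/2)|\le C(\ell+1)\eta^\ell|\beta-1/2|$. Also $\|(M-I/2)\delta_x\|_2=1/(2\sqrt d)$. Thus
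$$\|f(M)\delta_x-2^{-\ell}\delta_x\|_2\le C(\ell+1)\eta^\ell/\sqrt d .$$
Sum over $U$ using Cauchy–Schwarz. ∎

### 4.2 A spread path

**Proposition 8.** *Let $A\subseteq G$, and let $\sigma_1,\dots,\sigma_m$ be random letters of $\Sigma$ whose product always lies in $A$. Suppose that, for all $i$ and $s$,*
$$\mathbb P(\sigma_i=s\mid\sigma_1,\dots,\sigma_{i-1})\le2^{c_i}/d,$$
*where the integers $c_i\ge0$ satisfy $2^{c_i}\le2d$ and $\sum_i(1+c_i)\le10L$. Then $\mathbb E\min_{y\in A}T(o,y)\le CL$.*

**Proof.** We may assume $o\notin A$.

*Step 1: the sequence of steps.* Let $\kappa=1.01$, and let $a_i$ be the least positive integer with $\kappa^{a_i}\ge2^{c_i}$. Begin with $L$ *noise steps*. Then, for each $i$ in turn, append a block consisting of $a_i$ noise steps, one *letter step*, and $a_i$ more noise steps. There are $N\le CL$ steps in total, of which $N_0\ge L$ are noise steps.

Give step $j$ a height $h_j$. The first $L$ heights are zero. In block $i$ the heights are $0,1,\dots,a_i,\dots,1,0$. Set $h_0=h_{N+1}=0$. For all $j,j'\in\{0,\dots,N+1\}$,
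$$\sum_{\substack{\text{letter steps }p\text{ between}\\ j\text{ and }j'\text{ inclusive}}}h_p\le h_j+|j-j'|.\tag{3}$$
To see this, move from $j$ to $j'$. The first letter step has height at most $h_j$ plus its distance from $j$. Each later one has height at most its distance from the previous one.

We have $2^{c_i}\le C(1+c_i)d/\log d$, since $2^{c_i}\le 2d$. Together with Lemma 6, this gives
$$\Lambda:=\sum_{j=1}^N\kappa^{h_j}\le L+C\sum_i2^{c_i}\le\frac{CLd}{\log d},\qquad\text{so}\qquad\varepsilon\Lambda\le C.\tag{4}$$

*Step 2: the walk.* Set $B_0=Z_0=o$. At a noise step, multiply $B$ on the right by a fresh element with law $M(o,\cdot)$, independent of the letters. At the $i$-th letter step, multiply $Z$ on the right by $\sigma_i$. Put $Y_j=B_jZ_j$.

By conjugation invariance, at each step $Y$ either stays put or traverses an arc. Conditioned on $B_N=o$, an event of probability $u(N_0)$, it ends in $A$. Let $\Gamma$ be the loop erasure of this conditioned walk. We will show that
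$$\mathbb P(S\subseteq\Gamma)\le(C_1/d)^{|S|}\quad\text{for every set }S\text{ of arcs},\tag{5}$$
with $C_1$ universal. Allotting time $C_1$ to each arc of $\Gamma$ then gives an $\infty$-spread schedule of duration at most $C_1N$. The proposition follows from Theorem 1(b), applied to the simple paths from $o$ to $A$.

*Step 3: a sum over positions.* Let $k=|S|\ge1$. We may assume that $k\le N\le Cd$ and that the arcs of $S$ have distinct tails.

If $S\subseteq\Gamma$, there are steps $j_1<\dots<j_k$ each of which traverses an arc of $S$. Put $j_0=0$ and $j_{k+1}=N+1$. For $0\le i\le k$, *gap $i$* lies strictly between $j_i$ and $j_{i+1}$. Let $g_i=j_{i+1}-j_i$ be its length, and let $\ell_i$ be the number of noise steps in it. No two letter steps are adjacent, so $\ell_i\ge g_i/2-1$.

Consider first the unconditioned walk. Condition on its history through step $j_i$ and on the letters in gap $i$. By Lemma 7, the probability that $Y_{j_{i+1}-1}$ is the tail of an arc of $S$ is at most $\varphi(\ell_i)$, where
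$$\varphi(\ell)=C(\ell+1)\eta^\ell+k\,u_+(\ell).$$
Likewise, given the history through step $j_k$, the probability that $B_N=o$ is at most $\varphi(\ell_k)$.

Given the history before step $j$, that step traverses a prescribed arc with probability at most $q_j$. Here $q_j=1/d$ at a noise step, and $q_j=\kappa^{h_j}/d$ at a letter step. Multiplying these conditional bounds gives
$$\mathbb P(S\subseteq\Gamma)\le\frac1{u(N_0)}\sum_{j_1<\dots<j_k}\ \prod_{i=1}^kq_{j_i}\prod_{i=0}^k\varphi(\ell_i).\tag{6}$$

*Step 4: cancelling the denominator.* Expand the last product according to the set $I\subseteq\{0,\dots,k\}$ of gaps that contribute the term $k\,u_+(\ell_i)$. Put $b=(|I|-1)_+$ and $r=\sum_{i\in I}\ell_i$. Hölder's inequality gives
$$\prod_{i\in I}u_+(\ell_i)\le\varepsilon^bu(r).$$
By Jensen's inequality, $u(N_0)\ge u(L)^{N_0/L}\ge\theta^{N_0}$. A second application gives
$$u(r)\le u(N_0)^{r/N_0}\le u(N_0)\,\theta^{-(N_0-r)}.$$
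Furthermore, $N_0-r\le k+\sum_{i\notin I}\ell_i$. Since $\eta/\theta<0.95<\kappa^{-4}$,
$$(\ell_i+1)(\eta/\theta)^{\ell_i}\le C\kappa^{-4\ell_i}\le C'\kappa^{-2g_i}.$$
Using $k^{|I|}\le2^kk^b$, we conclude that the contribution of $I$ to (6) is at most
$$C^k(k\varepsilon)^b\sum_{j_1<\dots<j_k}\ \prod_{i=1}^kq_{j_i}\prod_{i\notin I}\kappa^{-2g_i}.\tag{7}$$

*Step 5: summing over positions.* Choose $i_0\in I$, or put $i_0=k$ if $I$ is empty. Assign to $j_i$ the gap on its left if $i\le i_0$, and the gap on its right if $i>i_0$. This is a bijection from the $k$ selected steps to the gaps other than $i_0$.

Call a selected step *free* if its gap belongs to $I$. There are exactly $b$ free steps. Every other selected step is *tied* to the opposite end of its gap, and we call that gap tied.

Following ties always leads to a free step, to $0$, or to $N+1$. This divides the selected steps into consecutive runs, each extending in one direction from such an anchor. Applying (3) to each run gives
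$$\prod_{i=1}^kq_{j_i}\le d^{-k}\prod_{j_i\text{ free}}\kappa^{h_{j_i}}\prod_{\text{tied gaps }i}\kappa^{g_i}.$$

For fixed $I$ and $i_0$, the tuple $(j_1,\dots,j_k)$ is determined by the increasing list of free positions and the lengths of the tied gaps. Tied gaps are not in $I$. So the sum in (7) is at most
$$d^{-k}\,\frac{\Lambda^b}{b!}\Big(\sum_{g\ge1}\kappa^{-g}\Big)^{k-b}.$$
By (4), $(k\varepsilon\Lambda)^b/b!\le e^{k\varepsilon\Lambda}\le C^k$. Hence (7) is at most $(C/d)^k$. Summing over the $2^{k+1}$ sets $I$ proves (5). ∎

### 4.3 Passage times

**Upper bound in (1).** By translation, take $x=o$ and $y\ne o$. Write $\rho=\rho(o,y)$. We have $e^{-\rho}\le\sum_{\ell\ge1}2^{-\ell}P^\ell(o,y)$ and $\sum_{\ell\ge1}2^{-\ell/2}<4$. So some $\ell\ge1$ satisfies
$$2^{-\ell/2}P^\ell(o,y)\ge e^{-\rho}/4.$$

Apply Lemma 5 to the words of length $\ell$ with product $y$, whose density is $P^\ell(o,y)$. We obtain $\mathcal T$ and $(c_i)$ with $\sum_i(1+c_i)\le C(1+\rho)$.

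Each $1+c_i$ is at most $5L$. We can therefore split $\{1,\dots,\ell\}$ into at most $1+C(1+\rho)/L$ consecutive intervals, each with $\sum(1+c_i)\le10L$.

Realize the passage times by letting a message spread along the Poisson clocks of the arcs. Suppose that, at a stopping time, the message has reached the product $z$ of a prefix of a word of $\mathcal T$, and that this prefix ends at an interval boundary. Let $A$ be the set of products of its continuations in $\mathcal T$ through the next interval.

Choosing each letter uniformly among the permitted extensions satisfies the hypotheses of Proposition 8. By the strong Markov property, the message travels from $z$ to $zA$ in conditional expected time at most $CL$. When it arrives, extend the prefix by a continuation that corresponds to the vertex reached, and repeat.

Every word of $\mathcal T$ has product $y$, so this procedure ends at $y$. Hence $\mathbb ET(o,y)\le C(\rho+L)$, as required.

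**Lower bound in (1).** Each arc has $\mathbb Ee^{-2\tau_e}=1/(2d+1)$. Summing over simple paths $\gamma$ from $o$ to $y$ gives
$$\mathbb Ee^{-2T(o,y)}\le\sum_\gamma(2d)^{-|\gamma|}\le\mathbb E_o2^{-H_y}=e^{-\rho(o,y)}.\tag{8}$$
Now apply Jensen's inequality.

### 4.4 The age

Reversing arcs, we have $\mathrm{Age}=\mathbb ET_*$, where
$$T_*=\min_y\big(T(o,y)+\xi_y\big)$$
and the source delays $\xi_y$ are independent exponentials of mean $n$.

For the upper bound, choose $y$ to minimize $\xi_y$ among the vertices with $\rho(o,y)\le r_*$. This choice is independent of $T(o,\cdot)$. By (1),
$$\mathbb ET_*\le n/V(r_*)+C(r_*+\log n)\le C'(r_*+\log n).$$

For the lower bound, we use
$$\mathbb P(T_*\le t)\le\frac tn\sum_y\mathbb P(T(o,y)\le t).$$
Counting paths bounds the sum by $\sum_\ell d^\ell(t/d)^\ell/\ell!=e^t$. At $t=\frac14\log n$ this gives $\mathbb P(T_*\le t)<1/2$.

By (8) and Markov's inequality, the sum is also at most $V(8t)+ne^{-6t}$. At $t=(r_*-1)/8$ this gives
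$$\mathbb P(T_*\le t)\le\tfrac18+te^{-6t}<\tfrac12.$$
Together these show that $\mathbb ET_*\ge c(r_*+\log n)$. Theorem 2 is proved. ∎

**Remark.** Inequality (1) fails for general Cayley graphs. Fix an even $d$, take $d$-regular Cayley graphs with girth tending to infinity, and let $x,y$ be at distance $d$. The path count above shows that, with probability tending to 1, the unique short path is optimal. So $\mathbb ET(x,y)\to d^2$, whereas the right side of (1) is $O(d\log d)$.

## 5. Proof of Corollary 3

**Item 1.** The definition of $\rho$ gives
$$(\log2)\operatorname{dist}\le\rho\le\log(2d)\operatorname{dist}.$$
Hence $m_*/2\le r_*\le\lceil m_*\log(2d)\rceil$. Also $n\le m_*(d+1)^{m_*}$, so $\log n\le Cm_*\log d$. Apply Theorem 2.

**Item 2.** The graph ball of radius $r$ has at most $(2e(r+k)/k)^k$ vertices. Therefore $m_*+k\ge ck\,n^{1/(k+1)}$. Since $k\le\log n$, item 1 gives the lower bound.

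For the upper bound, let $b=\lceil n^{1/(k+1)}\rceil\le q$. Let $y\in\{0,\dots,b-1\}^k$ have coordinate sum $j\ge1$. There are $j!/\prod_i y_i!\ge(j/(eb))^j$ monotone paths to $y$. Thus
$$e^{-\rho(o,y)}\ge\big(j/(4ekb)\big)^j\ge e^{-4kb}.$$
So $V(4kb)\ge b^k$, and $r_*\le4kb$. Finally, $\log n\le(k+1)n^{1/(k+1)}$.

**Item 3.** Here $d=q+1$. Suppose that the cycle coordinate of $y$ is at distance $j$ from zero. Then $\rho(o,y)\le(j+1)\log(2d)$.

Conversely, let $S_t$ be the cycle coordinate of the random walk, lifted to $\mathbb Z$. Both $2^{-t}q^{S_t}$ and $2^{-t}q^{-S_t}$ are supermartingales, because $(q-1+q+q^{-1})/(q+1)\le2$. Optional stopping gives $e^{-\rho(o,y)}\le2q^{-j}$.

The first estimate, applied for $j\le\lceil\sqrt{\ell/\log q}\,\rceil$, gives $r_*\le C(\log q+\sqrt{\ell\log q})$. The second gives $V(r)\le Cq(1+r/\log q)$, and hence $r_*(r_*+\log q)\ge c\ell\log q$. Since $\log n=\log q+\log\ell$, Theorem 2 gives the claim. ∎
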